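\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\fr}{\mathsf{free}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}

\begin{document}

\title[Cubic BV actions to all loop orders]{Cubic Batalin--Vilkovisky actions\\ and quantum closed string field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study solutions of the quantum master equation, the algebraic structure underlying quantum closed string field theory. We first prove that every solution on a finite dimensional space is, to all loop orders, the exact effective action of a cubic master action with auxiliary fields. The cubic action does not depend on $\hbar$, its Feynman diagrams are finite sums, and it has no anomaly at any cutoff. Then we show that, at the cost of regularizing the vertex, one may use the Chern--Simons action of a differential graded Lie algebra. Finally, we use Kontsevich's tetrahedral class to prove that infinitely many auxiliary fields are needed in general, even at a finite order of perturbation theory.
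\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quantum closed string field theory was constructed by Zwiebach~\cite{Zwi}. Its action solves the Batalin--Vilkovisky (BV) quantum master equation, and has a vertex for every genus and number of strings in the stable range. Witten's open string field theory~\cite{Wit}, by contrast, has a single cubic vertex. Sonoda and Zwiebach~\cite{SZ} proved that a covariant theory of one closed string field cannot be cubic. Their theorem leaves room for auxiliary fields, and it has remained an open question whether these lead to a cubic master action; see~\cite{CMZ,Erb} for recent discussions. We give an affirmative answer to the algebraic form of this question, to all loop orders: the master equation alone guarantees that a cubic formulation exists. We begin by fixing the terminology needed to state this precisely. The ground field has characteristic zero throughout.

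\subsection{BV actions and auxiliary fields}\label{subsec:setup}

A {\em BV space} $V$ is a finite dimensional graded vector space with coordinates $z^i,z_i^*$ whose degrees add up to $-1$. Let $\cO(V)$ be the algebra of formal power series in the coordinates and $\hbar$, with its BV operator $\Delta$ and bracket $\{-,-\}$. A monomial $\hbar^gx_1\cdots x_n$ has {\em arity} $n$ and {\em weight} $2g-2+n$. The weight is the order in the coupling constant. We reserve the word {\em cubic} for $(g,n)=(0,3)$.

An {\em action} on $V$ is an element $S=S^{\fr}+I$ of degree zero that satisfies the quantum master equation
\begin{equation}\label{eq:qme}
\tfrac12\{S,S\}+\hbar\Delta S=0,
\end{equation}
where $S^\fr$ is quadratic and independent of $\hbar$, and all terms of $I$ have positive weight. Terms of arity zero in an action are discarded. We write $Q=\{S^\fr,-\}$. Actions are the same as quantum $L_\infty$-algebras, also called loop homotopy Lie algebras~\cite{Zwi,Mar}.

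An {\em auxiliary pair} consists of two fields $y,p$ of opposite degrees, together with their antifields $y^*,p^*$ and the quadratic term $py$. An {\em extension} $W$ of $V$ is obtained by adding finitely many auxiliary pairs. An action $S'$ on $W$ has an {\em effective action} $\Eff_V(S')$, obtained by setting the auxiliary antifields to zero and integrating out the auxiliary fields. It is a sum over connected Feynman diagrams with legs in $V$.

A {\em tower} is a sequence of extensions $V=W_0\subset W_1\subset\cdots$. We think of $W_r$ as the fields below a cutoff. A {\em cubic series} on a tower is a possibly infinite linear combination of cubic monomials of degree zero.

\subsection{Cubic actions to all loop orders}

Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $S$ be an action on a BV space $V$. There exist a tower $V=W_0\subset W_1\subset\cdots$ and a cubic series $C$ on it with the following properties.
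\begin{itemize}
\item {\bf Master equation.} Every coefficient of $QC$, $\{C,C\}$ and $\Delta C$ is a finite sum, and
\[QC=\{C,C\}=\Delta C=0.\]
\item {\bf Finiteness.} For every $r$, each Feynman diagram obtained by integrating out the auxiliary pairs outside $W_r$ is a finite sum.
\item {\bf Absence of anomalies.} For every $r$, the resulting effective action $S_r$ on $W_r$ satisfies the quantum master equation.
\item {\bf Equivalence.} We have $S_0=S$. Each $S_r$ is gauge equivalent to the sum of $S$ and the quadratic terms of the auxiliary pairs in $W_r$.
\end{itemize}
\end{Theorem}

Thus all vertices of $S$, including those of positive genus, are generated by one classical cubic vertex, and no counterterms are needed. The third property says that the $S_r$ form a quantum gauge theory in the sense of Costello~\cite{Cos}, with the tower in place of a length scale.

\begin{remark}
The known results on this question are classical. Every $L_\infty$-algebra is quasi-isomorphic to a differential graded Lie algebra (DGLA)~\cite{KM}, but this statement ignores the pairing. Chiaffrino--Mamade--Zwiebach~\cite{CMZ} use the bar-cobar construction to obtain quadratic field equations, and leave open whether an equivalent system follows from a cubic action. The closest work is that of Erbin~\cite{Erb}, who builds a cubic closed string action from a tower of Hubbard--Stratonovich transformations. It reproduces the original action at tree level, under invertibility and kernel conditions, and it is not the Chern--Simons action of a DGLA. See also~\cite{EF} for open strings with stubs, and~\cite{BJ} for the use of auxiliary fields to make Lagrangians cubic.
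\end{remark}

\begin{remark}
Our theorems are algebraic, and are stated for finite dimensional $V$. They apply to a string background once it has been reduced to finitely many fields. We do not address the analytic questions raised by an infinite dimensional state space, such as the convergence of momentum integrals.
\end{remark}

\subsection{Chern--Simons theories and the number of auxiliary fields}

The coefficients of the series $C$ in Theorem~\ref{thm:main} satisfy the Jacobi identity. However, the bracket of two basis vectors may have infinitely many components, and we do not claim that longer iterated brackets converge. Our second result produces a DGLA in the ordinary sense. The price is that the vertex is modified near the cutoff.

\begin{Theorem}\label{thm:cs}
Let $S$ be an action on $V$. There exist a DGLA $\fg$ with a non-degenerate invariant pairing, a tower $V=W_0\subset W_1\subset\cdots$ with union $\fg[1]$, and cubic polynomials $C_s$ on $W_s$ such that the following hold.
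\begin{enumerate}
\item The quadratic term of the tower is $\frac12\langle a,da\rangle$. For each $r$, the restriction of $C_s$ to $W_r$ equals $\frac16\langle a,[a,a]\rangle$ for all large $s$.
\item For each $r$, the effective action on $W_r$ computed with the vertex $C_s$ stabilizes in each weight as $s\to\infty$. Its limit $E_r$ satisfies the quantum master equation.
\item The action $E_0$ is gauge equivalent to $S$.
\end{enumerate}
\end{Theorem}

We do not know whether a single model can have the properties of both theorems. Both constructions use infinitely many auxiliary fields, and this cannot be avoided.

\begin{Theorem}\label{thm:nogo}
There is a polynomial action $S$ on a BV space $V$ with the following property. No action with only quadratic and cubic terms, on a finite dimensional extension of $V$, has an effective action that agrees with $S$ in weights $\leq13$, even up to gauge equivalence.
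\end{Theorem}

\subsection{Strategy of the proofs}

A Hubbard--Stratonovich transformation splits a vertex into two smaller ones. To preserve Equation~\eqref{eq:qme}, it has to be completed to a canonical transformation. This creates new non-cubic vertices, of both classical and quantum type. The point is that each of them contains one of the antifields just introduced. We split these in turn, and continue indefinitely. A Feynman diagram of fixed order cannot see the late steps of this process, since it would have to contain an antifield that is set to zero. Powers of $\hbar$ are removed in the same way, by transformations with a prescribed Jacobian.

For Theorem~\ref{thm:cs} we assign a depth to each field, and require the depths at every vertex to be the side lengths of a polygon. For a cubic vertex this is the triangle inequality, which makes the bracket finite. The non-cubic vertices are removed in order of increasing perimeter. The obstructions to doing so vanish because a free Lie algebra has no higher cohomology.

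\subsection*{Organization of the paper}

Section~\ref{sec:bv} collects the facts about gauge equivalences and effective actions that we need. We prove Theorem~\ref{thm:main} in Section~\ref{sec:cubic} and Theorem~\ref{thm:cs} in Section~\ref{sec:cs}. Theorem~\ref{thm:nogo} is proved in Section~\ref{sec:nogo}, which depends only on Section~\ref{sec:bv}.

\subsection*{AI disclosure}

This paper, including its proofs, was written by an AI system.

\section{Recollections of the BV formalism}\label{sec:bv}

In this section we fix conventions, following~\cite[Chapter 5]{Cos} and~\cite{CM}. The symbol $\pm$ denotes a Koszul sign whose value plays no role. For $F\in\cO(W)$ we write $F^0=F|_{\hbar=0}$.

\subsection{Gauge equivalences}

The BV operator and the bracket on a BV space $W$ are determined by
\[\Delta=\sum_i(-1)^{|z^i|}\frac{\partial^2}{\partial z^i\partial z_i^*},\qquad
\Delta(FG)=(\Delta F)G+(-1)^{|F|}F\Delta G+(-1)^{|F|}\{F,G\}.\]
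The operator $\hbar\Delta$ preserves weights and the bracket adds them. There are finitely many monomials of each weight.

A {\em generator} is an element $G\in\cO(W)$ of degree $-1$ whose terms have positive weight. Its flow on the set of actions is defined by
\begin{equation}\label{eq:flow}
\frac{dS_t}{dt}=\{S_t,G\}+\hbar\Delta G,\qquad\text{equivalently}\qquad \frac{d}{dt}e^{S_t/\hbar}=\Delta\big(e^{S_t/\hbar}G\big).
\end{equation}
To {\em flow by} $G$ means to pass from $t=0$ to $t=1$. Two actions related in this way are {\em gauge equivalent}. The quadratic term is constant along the flow, and $S_t^0$ evolves by $\{S^0_t,G^0\}$.

The generators form a pro-nilpotent Lie algebra. Hence a composition of flows, possibly with time dependent generators, is the flow of a single generator. If the given generators lie in a closed Lie subalgebra, so does this one. The generators of weight $>N$ form an ideal, and their flows do not change the terms of weight $\leq N$.

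\subsection{Effective actions}

Let $W'$ be an extension of $W$. Actions on $W'$ are always assumed to have as quadratic term the sum of a quadratic function on $W$ and the terms $py$. The effective action is defined by the formal Gaussian integral
\[\exp\big(\Eff_W(S')/\hbar\big)=\int\exp\big(S'|_{y^*=p^*=0}/\hbar\big)\prod dy\,dp .\]
Its interaction is a sum over connected graphs with legs in $W$, in which each edge joins the two fields of one auxiliary pair. The weight of a graph is the sum of the weights of its vertices. For $G\in\cO(W')$, let $\langle G\rangle$ be the analogous sum over connected graphs with exactly one vertex taken from $G$.

The following facts are standard~\cite{Cos,CM}. They follow from Fubini's theorem and the identity $\Delta_W\int=\int\Delta_{W'}$.

\begin{Proposition}\label{prop:eff}
If $S'$ is an action on $W'$, then $\Eff_W(S')$ is an action on $W$. Effective actions may be computed in stages. If $S'_t$ is the flow of $G$, then $\Eff_W(S'_t)$ is the flow of the time dependent generator $\langle G\rangle_t$.
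\end{Proposition}

We shall use two special cases. If $G$ lies in the ideal generated by the auxiliary antifields, then $\langle G\rangle=0$. If $G\in\cO(W)$, then $\langle G\rangle=G$.

\begin{Lemma}\label{lem:shift}
Let $y,p$ be an auxiliary pair. Let $\xi=\xi^y\partial_y+\xi^p\partial_p$ be a vector field of degree zero that raises the weight, and whose coefficients do not involve $y^*,p^*$. For suitable signs, the flow of $G_\xi=\pm y^*\xi^y\pm p^*\xi^p$ satisfies
\[\frac{d\overline S_t}{dt}=\xi(\overline S_t)+\hbar\operatorname{div}\xi,\qquad\text{where }\overline S_t=S_t|_{y^*=p^*=0}.\]
\end{Lemma}

\begin{proof}
Restrict the second form of Equation~\eqref{eq:flow} to $y^*=p^*=0$. The only surviving terms are those in which $\Delta$ differentiates the factor $y^*$ or $p^*$ of $G_\xi$. They are $\pm\partial_y(\xi^ye^{\overline S_t/\hbar})\pm\partial_p(\xi^pe^{\overline S_t/\hbar})$. For the appropriate signs, this is the Lie derivative along $\xi$ of the density $e^{\overline S_t/\hbar}dy\,dp$.
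\end{proof}

\section{The cubic action}\label{sec:cubic}

This section contains the proof of Theorem~\ref{thm:main}. We call a monomial {\em bad} if it has positive weight and is not cubic.

\subsection{Two moves}

Let $S$ be an action. Each move adds one auxiliary pair, replaces $S$ by $S+py$, and flows by a generator $G_\xi$. We denote the result by $S'$, and compute its restriction to $y^*=p^*=0$ by Lemma~\ref{lem:shift}.

\subsubsection{The splitting move}
Let $q$ and $f$ be independent of $\hbar$, of opposite degrees, and of arity at least two. Take $|y|=|q|$ and $\xi=f\partial_p-q\partial_y$. Then $G_\xi=\pm y^*q\pm p^*f$, and
\begin{equation}\label{eq:split}
S'|_{y^*=p^*=0}=S+(p+f)(y-q)=(S-fq)+py-pq+fy.
\end{equation}
This is the Hubbard--Stratonovich transformation.

\subsubsection{The loop move}
Let $\hbar z$ be a term of $S$. Take $|y|=0$ and $\xi=-zy\partial_y$. Then $G_\xi=\pm zyy^*$, and
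\begin{equation}\label{eq:loop}
S'|_{y^*=p^*=0}=(S-\hbar z)+e^{-z}py.
\end{equation}
This is the familiar representation of a Jacobian by a Gaussian integral. If $\hbar z$ has weight $w$ and contains $\hbar^g$, then $z^kpy$ has weight $kw$ and contains $\hbar^{k(g-1)}$.

\subsection{Flattening an action}\label{subsec:flatten}

Let $S$ be an action on $W$ and let $N\geq1$. The bad terms of $S$ of weight $\leq N$ will be called {\em seeds}. We perform a finite sequence of moves. At each step, $\overline S$ denotes the current action with all antifields outside $W$ set to zero.

First we apply the loop move to every term of $\overline S$ that has weight $\leq N$ and is divisible by $\hbar$. We proceed by increasing weight, and within each weight by decreasing power of $\hbar$. By Equation~\eqref{eq:loop}, the terms created by a move come later in this order than the term it removes. So this phase ends after finitely many moves.

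Next we treat each remaining bad term of $\overline S$ of weight $\leq N$. It is independent of $\hbar$ and has arity $n\geq4$. Write it as $fq$, where $q$ is a product of two coordinates, and apply the splitting move. Repeat with $fy$ until only cubic terms are left. In this way the term is replaced in $\overline S$ by a {\em tree} of $n-2$ cubic terms, linked by $n-3$ new pairs.

We call the result $(W',S')$ a {\em flattening of $S$ up to weight $N$}. The coordinates outside $W$ are called new.

\begin{Lemma}\label{lem:flatten}
A flattening has the following properties.
\begin{enumerate}
\item We have $\Eff_W(S')=S$.
\item Every bad term of $S'$ of weight $\leq N$ contains a new antifield.
\item The cubic parts of $S'$ and $S$ differ by $QG_3$, where $G_3$ is the sum of the terms of type $(g,n)=(0,3)$ in the generators used. In particular they agree on $W$.
\item Let $\Gamma$ be a trivalent graph whose half-edges are labelled by coordinates, so that the labels at each vertex form a cubic term of $S'$. Assume that no label is a new antifield, and that each new field lies on an edge whose other half is the other field of its pair. If a new field occurs, then there is a seed all of whose coordinates occur as labels, and whose weight is at most the number of vertices of $\Gamma$.
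\end{enumerate}
\end{Lemma}

\begin{proof}
All the generators lie in the ideal of the new antifields, so (1) follows from Proposition~\ref{prop:eff}. Part (2) holds by construction. The cubic part of Equation~\eqref{eq:flow} gives the formula in (3). Every term of $G_3$ contains a new coordinate, and $Q$ preserves the span of the four coordinates of each pair. So $QG_3$ vanishes on $W$.

For (4), consider $\overline S$ at the end of the first phase. Each of its terms of positive weight is either a term of $S$ or was created by a loop move. By induction on the moves, a term of the second kind contains all coordinates of some seed, and its weight is at least that of the seed.

A vertex of $\Gamma$ that carries a new field is either a cubic term of the second kind, or belongs to a tree. In the first case we are done. In the second case, the tree replaces a seed or a term of the second kind. Each field linking the tree occurs exactly once in the interaction of the final $\overline S$. Following the edges of $\Gamma$, we therefore find every vertex of the tree in $\Gamma$. The number of these vertices is the weight of the term that the tree replaces, and they carry all of its coordinates.
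\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $(W_0,S_0)=(V,S)$. For $s\geq1$, let $(W_s,S_s)$ be a flattening of $S_{s-1}$ up to weight $s$. The coordinates and seeds of this flattening are said to have {\em stage} $s$. By Lemma~\ref{lem:flatten}(2), we have
\begin{equation}\label{eq:seed}
\text{a seed of stage $s$ and weight $<s$ contains an antifield of stage $s-1$.}
\end{equation}
Let $C_s$ be the cubic part of $S_s$. By Lemma~\ref{lem:flatten}(3), there is a unique cubic series $C$ with $C|_{W_s}=C_s$ for all $s$.

\subsubsection{Finiteness}
Fix $r$ and a Feynman diagram with $w$ vertices. Its value is a sum over labellings of the half-edges. The legs carry coordinates of $W_r$, and each edge carries the two fields of a pair of stage $>r$. In particular, no antifield of stage $>r$ occurs.

Consider a labelling with non-zero contribution. Let $s$ be the largest stage that occurs, and suppose that $s>\max(w,r+1)$. All vertices are terms of $C_s$, so Lemma~\ref{lem:flatten}(4) gives a seed of stage $s$ and weight $\leq w$ whose coordinates occur as labels. By~\eqref{eq:seed}, one of them is an antifield of stage $s-1>r$. This is a contradiction. Hence all labels belong to $W_{\max(w,r+1)}$, and the sum is finite.

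\subsubsection{The effective actions}
By the previous paragraph, the weight $w$ part of the effective action of $C$ on $W_r$ may be computed with $C_s$, for any $s\geq\max(w,r+1)$. By Lemma~\ref{lem:flatten}(2), it equals the weight $w$ part of $\Eff_{W_r}(S_s)$. By Lemma~\ref{lem:flatten}(1), we have $\Eff_{W_r}(S_s)=S_r$.

Thus the effective action of $C$ on $W_r$ is $S_r$. By construction, $S_r$ solves Equation~\eqref{eq:qme} and is gauge equivalent to $S+\sum py$.

\subsubsection{The master equation}
Since $Q$ preserves stages and $QC_s=0$ for all $s$, we have $QC=0$. Fix $r$, and let $u,u^*$ be conjugate coordinates of stage $s>\max(2,r+1)$. We claim that
\begin{equation}\label{eq:late}
\frac{\partial C}{\partial u}\,\frac{\partial C}{\partial u^*}\Big|_{W_r}=0,\qquad
\frac{\partial^2C}{\partial u\,\partial u^*}\Big|_{W_r}=0.
\end{equation}
Let $y,p,y^*,p^*$ be the pair containing $u$. Only the terms of $C$ that involve this pair, and otherwise lie in $W_r$, are relevant. By Lemma~\ref{lem:flatten}(3), they come from the generator of the move that introduced the pair.

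Suppose that this was a loop move. The generator $\pm zyy^*$ contributes only if $z$ is a linear function on $W_r$, independent of $\hbar$. Then $\hbar z$ is a seed of stage $s$ and weight one, which contradicts~\eqref{eq:seed}.

Suppose that it was a splitting move. The relevant terms are among
\[Q(y^*q)=\pm pq\pm y^*Qq,\qquad Q(p^*f)=\pm yf\pm p^*Qf .\]
They are linear in the pair, which gives the second identity. The derivatives by $p$ and $y^*$ vanish on $W_r$ unless $q$ is a function on $W_r$. The derivatives by $p^*$ and $y$ vanish on $W_r$ unless $f$ is a quadratic function on $W_r$. If both conditions hold, then $fq$ is a seed of stage $s$ and weight two in the coordinates of $W_r$. This again contradicts~\eqref{eq:seed}, and the claim follows.

By Equation~\eqref{eq:late}, the restrictions of $\{C,C\}$ and $\Delta C$ to $W_r$ are finite sums. They agree with those of $\{C_s,C_s\}$ and $\Delta C_s$ for large $s$. Let $B_s$ and $\hbar L_s$ be the parts of $S_s$ of types $(g,n)=(0,4)$ and $(1,1)$. The master equation for $S_s$ gives
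\[\tfrac12\{C_s,C_s\}=-QB_s,\qquad \Delta C_s=-QL_s .\]
Every term of $B_s$ and $L_s$ contains an antifield of stage $s$, so both right hand sides vanish on $W_r$. Since $r$ was arbitrary, $\{C,C\}=\Delta C=0$. This proves Theorem~\ref{thm:main}.\qed

\section{The Chern--Simons model}\label{sec:cs}

In this section we prove Theorem~\ref{thm:cs}. We alternate flattening with a second operation, which keeps the bracket of any two fields finite.

\subsection{Depths and normal actions}

From now on each coordinate $x$ has a {\em depth} $d(x)\in\mathbb Z_{\geq1}$. The coordinates of $V$ have depth one, and the four coordinates of an auxiliary pair have a common depth. The {\em perimeter} $\|m\|$ of a monomial is the sum of the depths of its factors. We call $m$ {\em balanced} if $2d(x)\leq\|m\|$ for every factor $x$. Let $P_T$ be the space of series, independent of $\hbar$, whose monomials are balanced and have perimeter $\geq T$.

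If $m=xm_1$ and $m'=x'm_2$ are balanced and $d(x)=d(x')$, then
\begin{equation}\label{eq:glue}
\|m_1m_2\|=\|m\|+\|m'\|-2d(x)\geq\max(\|m\|,\|m'\|).
\end{equation}
It follows that $m_1m_2$ is balanced. In particular $\{P_0,P_T\}\subset P_T$.

Let $S$ be an action with $S^0\in P_0$. The derivation $\{S^0,-\}$ has square zero and does not decrease perimeters. Let $D$ be its perimeter preserving part, so that $D^2=0$. The element $Dx$ depends only on the terms of $S^0$ of perimeter $2d(x)$.

Let $A_T$ be the polynomial algebra on the coordinates of depth $<T/2$. If $S^0$ has no bad terms of perimeter $<T$, then $D=Q+\partial$ on $A_T$, where the derivation $\partial$ raises the arity by one. Comparing arities gives $\partial^2=0$. We write $H^k$ for the cohomology of $\partial$ in arity $k$.

\begin{Definition}
An action $S$ is {\em $T$-normal} if
\begin{itemize}
\item[(N1)] $S^0\in P_0$;
\item[(N2)] $S^0$ has no bad terms of perimeter $<T$;
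\item[(N3)] $H^k(A_T)=0$ for $k\geq2$, in every perimeter $<T/2$.
\end{itemize}
A {\em $T$-modification} is a finite sequence of steps, each of which adds an auxiliary pair of depth $\geq T/2$ or flows by a generator $G$ with $G^0\in P_T$.
\end{Definition}

Every action on $V$ is $4$-normal. If $T'\leq T$, then a $T$-normal action is $T'$-normal, and a $T$-modification is a $T'$-modification. By Equation~\eqref{eq:glue}, a $T$-modification preserves (N1) and does not change the terms of $S^0$ of perimeter $<T$. Hence it preserves $T$-normality and the complex $(A_T,\partial)$.

\subsection{A vanishing lemma}

\begin{Lemma}\label{lem:vanish}
Let $S$ be $T$-normal, and put $A=A_T$ and $j=\lceil T/2\rceil$.
\begin{enumerate}
\item In perimeter $j$, we have $H^k(A)=0$ for $k\geq3$.
\item In perimeter $T$, we have $H^k(A)=0$ for $k\geq5$. If $T$ is odd, then also $H^4(A)=0$. If $T$ is even, then $H^4(A)$ is spanned by products of two $\partial$-closed quadratic elements of perimeter $j$.
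\end{enumerate}
\end{Lemma}

\begin{proof}
The algebra $(A,\partial)$ is the Chevalley--Eilenberg algebra of a graded Lie algebra $\fn$, which is also graded by depth and lives in depths $1,\ldots,j-1$. Choose minimal generators of $\fn$ and let $\ff$ be the free Lie algebra on them. The minimal relations of $\fn$ are dual to $H^2(A)$. By (N3) there are none in depths $<j$, so $\fn=\ff/\ff_{\geq j}$.

Thus $A$ is a subcomplex of the Chevalley--Eilenberg algebra $B$ of $\ff$, and $H^k(B)=0$ for $k\geq2$. Hence the connecting map
\begin{equation}\label{eq:connect}
H^{k-1}(B/A)\longrightarrow H^k(A)
\end{equation}
is surjective for $k\geq2$. Call a generator of $B$ large if its depth is at least $j$. In perimeter $j$, the complex $B/A$ is spanned by large generators, which have arity one. This proves (1).

Since $T\leq2j$, the complex $B/A$ in perimeter $T$ is spanned by monomials $ua$ and $uu'$, where $u,u'$ are large and $a\in A$. Filter it by the largest depth of a factor, and then by the number of large factors. The induced differential sends $ua$ to $\pm u\,\partial a$ and $uu'$ to zero. The monomials $uu'$ have arity two. If $T-d(u)<j$, then by (N3) the summand $uA$ has cohomology only in arities $\leq2$.

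The only other case is $T=2j$ and $d(u)=j$, which is the lowest step of the filtration. By (1), its cohomology lies in arities $\leq3$. In arity three it is spanned by the elements $uq$, with $q$ closed and quadratic. The map~\eqref{eq:connect} sends $uq$ to $(\partial u)q$, and $\partial u$ is a closed quadratic element of $A$. This proves (2).
\end{proof}

\subsection{Raising the perimeter}

\begin{Proposition}\label{prop:normal}
Every $T$-normal action admits a $T$-modification that is $(T+1)$-normal.
\end{Proposition}

\begin{proof}
We keep the notation of Lemma~\ref{lem:vanish}. A balanced monomial of perimeter $T$ and arity $\geq3$ has at most one factor outside $A$, and such a factor has depth $T/2$. So the perimeter $T$ part of $S^0-S^\fr$ has the form
\[R+\sum_uu\,r_u,\qquad R,r_u\in A,\]
where $u$ runs over the coordinates of depth $T/2$. The sum is empty if $T$ is odd.

Consider the perimeter $T$ part of the equation $\{S^0,S^0\}=0$. By~\eqref{eq:glue}, only terms of perimeter $\leq T$ contribute. By (N2), two terms of perimeter $<T$ contribute an element of $A$ of arity $\leq4$. Separating the terms that lie in $A$ from the others, we obtain
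\begin{align}
\sum_u\big((Qu)\,r_u\pm u\,(Q+\partial)r_u\big)&=0,\label{eq:large}\\
(Q+\partial)R+\tfrac12\sum_u\pm r_ur_{u^*}+(\text{terms of arity}\leq4)&=0.\label{eq:small}
\end{align}
Along the flow of a balanced generator $G$ of perimeter $T$, independent of $\hbar$, the perimeter $T$ part of $S^0$ has derivative $DG$. The restriction of $D$ to $A$ stays constant. We now proceed in three steps.

\medskip
\noindent{\bf (A.)} Let $k$ be the largest arity occurring in the $r_u$, and suppose that $k\geq3$. By Equation~\eqref{eq:large}, the arity $k$ part of each $r_u$ is $\partial$-closed. By Lemma~\ref{lem:vanish}(1), it equals $\partial g_u$ for some $g_u\in A$ of arity $k-1$.

Flow by $G=\sum_u\pm ug_u$. Since $Du-Qu$ lies in $A$, the sum $\sum_uur_u$ changes by
\[\sum_u\big(\pm(Qu)g_u\pm u(Q+\partial)g_u\big).\]
For the right signs this lowers $k$. Repeating, we may assume that all $r_u$ are quadratic.

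\medskip
\noindent{\bf (B.)} Let $k$ be the largest arity occurring in $R$, and suppose that $k\geq4$. By Equation~\eqref{eq:small}, the arity $k$ part of $R$ is $\partial$-closed. Flowing by an element $g\in A$ of perimeter $T$ adds $(Q+\partial)g$ to $R$ and leaves the $r_u$ unchanged. By Lemma~\ref{lem:vanish}(2), we can therefore remove all terms of arity $\geq5$.

If $T$ is odd, we can remove the terms of arity four as well. Condition (N3) is then the same for $T$ and $T+1$, so we are done. If $T$ is even, we can bring the arity four part of $R$ to the form $\sum_af_aq_a$. Here the $q_a$ are a homogeneous basis of the closed quadratic elements of perimeter $j$ in $A$, and the $f_a$ are elements of the same space, possibly zero.

\medskip
\noindent{\bf (C.)} Let $T$ be even. For each $a$, apply the splitting move to $q_a$ and $f_a$, with a pair of depth $j$. The generators $\pm y_a^*q_a\pm p_a^*f_a$ lie in $P_T$. Since $Dq_a=Qq_a$ and $Df_a=Qf_a$, the perimeter $T$ part of $S^0$ changes by
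\[\sum_a(p_a+f_a)(y_a-q_a)+\sum_a\big(\pm y_a^*Qq_a\pm p_a^*Qf_a\big).\]
This cancels $\sum_af_aq_a$, and otherwise consists of quadratic and cubic terms. So (N2) holds for $T+1$.

It remains to check (N3) in perimeter $j$. In arities $\geq3$, this is Lemma~\ref{lem:vanish}(1). In arity two, it holds because now $\partial p_a^*=\pm q_a$ for every $a$.
\end{proof}

Flattening may lower the perimeters of bad terms, but only by a controlled factor.

\begin{Lemma}\label{lem:depth-flatten}
If $S$ is $(N+1)T$-normal, then it has a flattening up to weight $N$ that is a $T$-modification.
\end{Lemma}

\begin{proof}
In a loop move, give the new pair a depth larger than $(N+1)T$ and larger than all previous depths. If $z$ is independent of $\hbar$, then $zyy^*$ and all $z^kpy$ lie in $P_{(N+1)T}$. Otherwise the generator and the new interactions are divisible by $\hbar$.

So each term to be split in the second phase is balanced, of perimeter $\geq(N+1)T$ and arity $n\leq N+2$. Let $x_1,\ldots,x_n$ be its factors, with depths $d_1\geq\cdots\geq d_n$. Then
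\[(N+1)T/2\leq d_2+\cdots+d_n\leq(N+1)d_2,\]
so $d_2\geq T/2$. Take $q=x_1x_3$, and give the new pair the depth $d=\max(d_1-d_3,d_2)$. The two terms of the generator, and the two new interactions in Equation~\eqref{eq:split}, have the lists of depths
\[(d_1,d,d_3)\qquad\text{and}\qquad(d,d_2,d_4,\ldots,d_n).\]
The first list is balanced because $d\leq d_1\leq d+d_3$. The second is balanced because $d_2\leq d\leq d_2+d_4+\cdots+d_n$. Both have perimeter $\geq2d_2\geq T$, and $d\geq T/2$. The second largest entry of the second list is still $d_2$, so the same rule applies to the subsequent splittings.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cs}}

We construct a tower $W_s$, integers $T_0<T_1<\cdots$, and $T_s$-normal actions $S_s$ on $W_s$. We start from $(V,S)$ and $T_0=4$. Let $\delta_s$ be the largest depth in $W_s$. Given $(W_s,S_s)$, choose
\[T_{s+1}>\max\big(T_s,(s+3)\delta_s\big),\]
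and perform the following three steps.

First, apply Proposition~\ref{prop:normal} repeatedly until the action is $(s+2)T_{s+1}$-normal. This is a $T_s$-modification.

Second, if $s\geq1$, we correct the effective action on $W_{s-1}$. By Proposition~\ref{prop:eff}, the first step moves it along the flows of generators $\langle G\rangle$. The part $\langle G\rangle^0$ is a sum over trees, so it lies in $P_{T_s}$ by Equation~\eqref{eq:glue}. Its terms have arity at least $T_s/\delta_{s-1}>s+2$, and hence weight $>s$.

The generators that are divisible by $\hbar$ modulo weight $>s$ form a closed Lie subalgebra. So the total change of the effective action is the flow of some $K_1+K_2\in\cO(W_{s-1})$, where $K_1$ is divisible by $\hbar$ and $K_2$ has weight $>s$. We flow the whole action by $-K_1$. This does not change its classical part. Since $\langle K_1\rangle=K_1$, the effective action on $W_{s-1}$ now differs from that of $S_s$ by the flow of a generator of weight $>s$.

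Third, flatten up to weight $s+1$ as in Lemma~\ref{lem:depth-flatten}. This is a $T_{s+1}$-modification, and it does not change the effective action. Call the result $(W_{s+1},S_{s+1})$. It is $T_{s+1}$-normal.

\medskip
Each $S_{s+1}$ is a $T_s$-modification of $S_s$, and $T_s\to\infty$. Hence $W=\bigcup W_s$ has finitely many coordinates of each depth, and the terms of $S_s^0$ of any given perimeter stabilize. By (N1) and (N2), the limit is $S^\fr+C$, where $C$ is a balanced cubic series. By Equation~\eqref{eq:glue}, each coefficient of $\{S_s^0,S_s^0\}$ involves only terms of bounded perimeter. So the limit satisfies the classical master equation.

If two factors of a term of $C$ have depths $i$ and $j$, then the third has depth at most $i+j$. There are finitely many such coordinates. Therefore $C$ defines a bracket on $\fg=W[-1]$ with values in $\fg$. The classical master equation says that $\fg$ is a DGLA, and the pairing is invariant because $C$ is symmetric. Let $C_s$ be the cubic part of $S_s$. Then (1) holds.

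For $r<s$, Lemma~\ref{lem:flatten}(2) shows that the effective action on $W_r$ computed with $C_s$ agrees with $\Eff_{W_r}(S_s)$ in weights $\leq s$. By the second step and Proposition~\ref{prop:eff}, the actions $\Eff_{W_r}(S_s)$ and $\Eff_{W_r}(S_{s+1})$ differ by the flow of a generator of weight $>s$. So they converge to an action $E_r$, and the composition of these flows converges as well. This proves (2). Since $\Eff_V(S_1)$ is gauge equivalent to $S$, it also proves (3).\qed

\section{The tetrahedral obstruction}\label{sec:nogo}

In this section we prove Theorem~\ref{thm:nogo}. The argument involves only classical actions, so we set $\hbar=0$. The use of graphs as characteristic classes of solutions of the master equation is due to Kontsevich~\cite{Kon1,Kon2}.

\subsection{The tetrahedral class}

Let $W$ be a BV space. For $i<j$, let $\Delta_{ij}$ be the operator on $\cO(W)^{\otimes4}$ obtained from $\Delta$ by letting one derivative act on the $i$-th factor and the other on the $j$-th factor. Applying $\Delta_{ij}$ and multiplying these two factors gives their bracket, up to the usual sign. Let $\tau$ be the composition of $\prod_{i<j}\Delta_{ij}$ with the multiplication of all four factors. It is graded symmetric, since permutations of the vertices of a tetrahedron act on its edges by even permutations. We put $\tau(S)=\tau(S,S,S,S)$.

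We use the following fact~\cite{Kon2,Wil}. The tetrahedron is a cocycle in Kontsevich's graph complex, so $\tau$ is a Chevalley--Eilenberg cocycle for the bracket $\{-,-\}$, with adjoint coefficients. In particular, if $\{S,S\}=0$ and $G$ is a generator, then $\{S,\tau(S)\}=0$ and
\begin{equation}\label{eq:cocycle}
4\tau(\{S,G\},S,S,S)=\{\tau(S),G\}\pm4\{S,\tau(G,S,S,S)\}.
\end{equation}

\begin{Lemma}\label{lem:exact}
Suppose that $S'$ is gauge equivalent to a solution of the classical master equation with only quadratic and cubic terms. Then $\tau(S')=\{S',F\}$ for some $F$.
\end{Lemma}

\begin{proof}
The operator $\tau$ differentiates each argument three times. So if $S$ has only quadratic and cubic terms, then $\tau(S)$ is a constant. It has degree six, and is therefore zero.

The flow of $G$ is given by $S_t=\phi_t(S)$, where $\phi_t=\exp(t\{-,G\})$ preserves the bracket. By Equation~\eqref{eq:cocycle}, the derivative of $\phi_t^{-1}\tau(S_t)$ lies in the image of $\{S,-\}$. Integrating and applying $\phi_1$ gives the result.
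\end{proof}

\subsection{The example}

Take coordinates $z_1,\ldots,z_6$ of degree zero, and their antifields. The polynomials in these coordinates that have positive weight and are killed by $\Delta$ are closed under the bracket. Let $\fh$ be the quotient of this Lie algebra by the part of weight $>4$. Choose a homogeneous basis $H_a$ of $\fh$, with weights $w_a$.

Introduce coordinates $c^a$ of degree $-|H_a|$, and their antifields. The polynomials in the $c^a$ form the Chevalley--Eilenberg complex $\CE(\fh)$. Its differential is $\{S_{\CE},-\}$, for a function $S_{\CE}$ that is quadratic in the $c^a$ and linear in the $c_a^*$. We normalize it so that $\sum_ac^aH_a$ is a Maurer--Cartan element of $\CE(\fh)\otimes\fh$.

Finally, introduce $\theta_1,\ldots,\theta_4$ of degree $1$ and $\eta_1,\ldots,\eta_4$ of degree $-1$, with their antifields. The element $\lambda=\sum_i\theta_i\eta_i$ satisfies $\lambda^4\neq0$ and $\lambda^5=0$. Let $V$ be the BV space with all of these coordinates, and set
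\begin{equation}\label{eq:example}
S=S_{\CE}+\sum_a\lambda^{w_a}c^aH_a .
\end{equation}
Brackets $\{H_a,H_b\}$ of weight $>4$ are multiplied by $\lambda^5=0$, so $\{S,S\}=0$. We also have $\Delta S=0$, because $\Delta H_a=0$ and $\fh$ is positively graded. Thus $S$ is a polynomial action.

Let $\kappa=\tau\big(\sum_{w_a=1}c^aH_a\big)$. This is a polynomial of arity four in the $c^a$.

\begin{Lemma}\label{lem:kappa}
The element $\kappa$ is not a coboundary in $\CE(\fh)$.
\end{Lemma}

\begin{proof}
We exhibit a cycle on which $\kappa$ does not vanish. A superscript $(i)$ will denote the $i$-th tensor factor. For $1\leq e\leq6$, put
\[\omega^e_{ij}=z_e^{(i)}z_e^{*(j)}+z_e^{(j)}z_e^{*(i)}.\]
This element is odd and symmetric in $i,j$, and $\Delta_{ij}\omega_{ij}^e=2$. Fix an order on the six edges $ij$ of the tetrahedron, and set
\[Z=\sum_\sigma\prod_{i<j}\omega_{ij}^{\sigma(ij)},\]
where $\sigma$ runs over the bijections from the edges to $\{1,\ldots,6\}$. In each term of $Z$, every tensor factor is a product of three coordinates with distinct indices. Such a product is killed by $\Delta$, so $Z\in\fh^{\otimes4}$.

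In each summand, $\Delta_{ij}$ only replaces the factor $\omega_{ij}^{\sigma(ij)}$ by $2$. Now multiply the $i$-th and $j$-th tensor factors, and let $k$ be a third vertex. The edges $ik$ and $jk$ then contribute $\omega^e_{ik}$ and $\omega^{e'}_{ik}$, which anticommute. So the summands that differ by exchanging $e$ and $e'$ cancel. Thus $Z$ is a Chevalley--Eilenberg cycle.

On the other hand, $\tau$ takes the same value $\pm2^6$ on every summand. So $\kappa$ pairs non-trivially with $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nogo}}

Let $S$ be the action~\eqref{eq:example}. Suppose that $\widetilde S$ is an action with only quadratic and cubic terms on an extension $W$ of $V$, and that $\Eff_V(\widetilde S)$ agrees with $S$ in weights $\leq13$, up to gauge equivalence.

The ideal of $\cO(W)$ generated by the auxiliary coordinates is acyclic for $Q$. Among the interaction terms lying in this ideal, those of lowest weight form a $Q$-closed element, so they can be removed by a flow. By induction on the weight, $\widetilde S$ is classically gauge equivalent to $S''+\sum py$, for some $S''$ on $V$. By Proposition~\ref{prop:eff}, $S''$ is gauge equivalent to $\Eff_V(\widetilde S)^0$. We may therefore assume that $S''$ agrees with $S$ in weights $\leq13$.

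Apply Lemma~\ref{lem:exact} and set the auxiliary coordinates to zero. This gives $\tau(S'')=\{S'',F\}$ for some $F\in\cO(V)$. The arity $12$ part of this equation involves only the terms of $S''$ of arity $\leq15$, that is, of weight $\leq13$. Hence
\begin{equation}\label{eq:twelve}
\tau(S)=\{S,F\}\qquad\text{in arity }12.
\end{equation}

The ideal generated by all coordinates other than $c^a,\theta_i,\eta_i$ is preserved by $\{S,-\}$. The quotient complex is $\CE(\fh)\otimes\Lambda[\theta,\eta]$, with zero differential on the second factor. Let us compute the image of $\tau(S)$ in it.

Suppose that $k$ of the four arguments of $\tau$ are $S_{\CE}$. These must be differentiated $2k$ times by the $c^a$ and $k$ times by the $c_a^*$. Every derivative by some $c^a$ is paired with a derivative by $c^*_a$, and the other terms of $S$ contain no $c_a^*$. So $k=0$. Since $S$ does not contain $\theta_i^*$ or $\eta_i^*$ either, all derivatives are by the $z_e$ and $z_e^*$. Only the $H_a$ of weight one survive in the quotient, so the image of $\tau(S)$ is $\lambda^4\kappa$.

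This element has arity $12$, so it is a coboundary by Equation~\eqref{eq:twelve}. Since $\lambda^4\neq0$, this contradicts Lemma~\ref{lem:kappa}.\qed

\end{document}
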